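\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\MST}{\mathrm{MST}}

\title{A Short Proof of the 4-Approximation of the $\frac{2\pi}{3}$-MST}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded-angle spanning trees model wireless networks whose nodes carry directional antennas. In a $\frac{2\pi}{3}$-spanning tree of a planar point set, the edges at each vertex fit in a cone of angle $\frac{2\pi}{3}$. Ashur and Katz proved that any polygonal path $\Pi$ can be converted, in linear time, into such a tree that weighs at most twice as much as $\Pi$ and is a 3-hop spanner of $\Pi$. A 4-approximation of the lightest $\frac{2\pi}{3}$-spanning tree follows. Their proof uses a three-phase orientation algorithm and a long case analysis.

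We give a short proof of the same theorem. We keep every other edge of $\Pi$, as they do, and choose the remaining edges so as to \emph{maximize} a weighted sum of distances. The angle bound follows by moving one endpoint of one edge, and the maximum is found in a single pass over the path.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane and let $0<\alpha<2\pi$. A spanning tree of $P$ with straight edges is an \emph{$\alpha$-spanning tree} ($\alpha$-ST) if, for every $p\in P$, some closed cone of angle $\alpha$ with apex $p$ contains all the edges at $p$. Edges are allowed to cross or overlap. We write $\omega(\cdot)$ for the \emph{weight}, or total Euclidean length, of a graph or a set of edges. A lightest $\alpha$-ST is called an \emph{$\alpha$-MST}.

These notions are due to Aschner and Katz~\cite{AschnerK17}, whose motivation came from directional antennas. Every point set has an $\alpha$-ST when $\alpha\ge\frac{\pi}{3}$~\cite{AckermanGP13,Aichholzer13,CarmiKLR11}, but finding a lightest one is NP-hard for $\alpha=\frac{2\pi}{3}$ and for $\alpha=\pi$~\cite{AschnerK17}. One therefore looks for an $\alpha$-ST whose weight is within a small factor of that of the ordinary minimum spanning tree $\MST(P)$, which is a lower bound on the optimum.

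This paper concerns $\alpha=\frac{2\pi}{3}$. Here Aschner and Katz obtained the factor 6, Biniaz et al.~\cite{BiniazBLM20} lowered it to $\frac{16}{3}$, and Ashur and Katz~\cite{AshurK23} lowered it to 4. The last bound rests on a theorem about paths: from any spanning path $\Pi$ of $P$ one can build, in $O(n)$ time, a $\frac{2\pi}{3}$-ST $\T$ with $\omega(\T)\le 2\omega(\Pi)$ that is a \emph{3-hop spanner} of $\Pi$. This means that any two neighbors in $\Pi$ are at most three edges apart in $\T$. The constant 2 cannot be reduced, as equally spaced points on a line show~\cite{BiniazBLM20}. Our contribution is a new proof of this theorem, stated below as Theorem~\ref{thm:path}.

Let us outline the idea. The shape of the tree is taken from~\cite{AshurK23}: it consists of the lighter of the two alternating matchings of $\Pi$, together with one \emph{link} between each two consecutive matching edges. Every tree of this shape satisfies the weight and hop bounds, so the whole difficulty is to select the links so that the angles are small. Since any selection is light enough, we can afford to prefer \emph{long} links, and these tend to form small angles with the matching edges. Extra care is needed only where two links meet the same endpoint of a matching edge. We therefore maximize the total length of the links, with a bonus of half the length of each matching edge that is entered at one endpoint and left at the other. The coefficient is $\frac12$ because $\cos\frac{\pi}{3}=\frac12$ and $\cos\frac{2\pi}{3}=-\frac12$.

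We turn to the earlier proof, which is the only one we know of. Ashur and Katz associate with each matching edge a partition of the plane into four regions, and prove three geometric claims relating two such partitions. They then assign cones to the vertices in three phases and verify the outcome case by case. Unmatched points and the linear time bound each need a further argument. Below, the partitions, the phases and their analysis are replaced by one exchange argument (Claim~\ref{clm:exchange}), whose only geometric ingredient is that projection does not increase length. Unmatched points need no reduction, and the time bound comes from a standard dynamic program.

Besides the shape of the tree, we owe to~\cite{AshurK23} the weight and hop estimates of Claim~\ref{clm:weight}, which we reprove. The cones that emerge from our argument are also the ones that they prescribe in advance. The general principle that long edges force small angles is well known; see, e.g., the spanning paths with angles at most $\frac{\pi}{2}$ of Fekete and Woeginger~\cite{FeketeW97} and the diameter-based constructions of Aichholzer et al.~\cite{Aichholzer13}. What is new here, to our knowledge, is the objective~\eqref{eq:score} and its use.

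\section{Preliminaries}

We denote by $|uv|$ the distance between $u$ and $v$, and by $\angle vux\in[0,\pi]$ the angle at $u$ between the rays towards $v$ and towards $x$. No general position assumption is made. Running times refer to the real RAM, in which distances can be computed, added and compared in constant time. (These operations are already used in~\cite{AshurK23} to select the lighter matching.)

\begin{claim}\label{clm:projection}
For any three distinct points $u,v,x$, we have $|xv|-|xu|\ge -|uv|\cos\angle vux$.
\end{claim}

\begin{proof}
Let $w$ be the unit vector pointing from $u$ to $x$. Then
\[
|xv|\ \ge\ \langle x-v,w\rangle\ =\ \langle x-u,w\rangle-\langle v-u,w\rangle\ =\ |xu|-|uv|\cos\angle vux. \qedhere
\]
\end{proof}

\section{From a polygonal path to a $\frac{2\pi}{3}$-tree}

Let $\Pi=(p_1,\ldots,p_n)$ be a spanning path of $P$, where $n\ge2$. Color its edges alternately with two colors, and call the color classes $X$ and $Y$, where $\omega(X)\le\omega(Y)$. Deleting $Y$ breaks $\Pi$ into \emph{blocks} $V_1,\ldots,V_m$, numbered along the path. Each block is an edge of $X$, except that $V_1$ and $V_m$ may be single points.

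\subsection{Construction}

\begin{definition}
A \emph{route} is a sequence $R=(a_1,b_1,\ldots,a_m,b_m)$ with $a_i,b_i\in V_i$ for all $i$, where $a_i=b_i$ is permitted. Its \emph{links} are the edges $\{b_i,a_{i+1}\}$, for $1\le i<m$, and its \emph{score} is
\begin{equation}\label{eq:score}
s(R)=\sum_{i=1}^{m-1}|b_ia_{i+1}|\;+\;\frac12\sum_{i=1}^{m}|a_ib_i|.
\end{equation}
\end{definition}

The algorithm finds a route $R$ of maximum score, and outputs the graph $\T$ on $P$ formed by $X$ and the links of $R$. Since the links join the blocks in a chain, $\T$ is a spanning tree.

\subsection{Correctness}

\begin{claim}\label{clm:exchange}
Let $V_i=\{u,v\}$ be a block of two points, and let $\{u,x\}$ be a link of $R$. Then $\angle vux\le\frac{\pi}{3}$ if $a_i=b_i$, and $\angle vux\le\frac{2\pi}{3}$ if $a_i\ne b_i$.
\end{claim}

\begin{proof}
Set $\sigma=1$ if $a_i=b_i$, and $\sigma=-1$ otherwise. The link $\{u,x\}$ uses $u$ either as the entry $a_i$ or as the entry $b_i$ of $R$. Change that one entry from $u$ to $v$, and call the resulting route $R'$. Only two terms of~\eqref{eq:score} are affected: the length $|xu|$ of the link becomes $|xv|$, and $\frac12|a_ib_i|$ changes by $\frac{\sigma}{2}|uv|$. By the maximality of $R$ and Claim~\ref{clm:projection},
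\[
0\ \ge\ s(R')-s(R)\ =\ |xv|-|xu|+\frac{\sigma}{2}|uv|\ \ge\ \Bigl(\frac{\sigma}{2}-\cos\angle vux\Bigr)|uv|.
\]
Hence $\cos\angle vux\ge\frac{\sigma}{2}$, which is the assertion.
\end{proof}

\begin{claim}\label{clm:angle}
$\T$ is a $\frac{2\pi}{3}$-ST of $P$.
\end{claim}

\begin{proof}
A point that forms a block by itself is a leaf of $\T$, since that block is the first or the last one. So consider a point $u$ of a block $V_i=\{u,v\}$, and apply Claim~\ref{clm:exchange}. If $a_i=b_i$, every edge at $u$ is within angle $\frac{\pi}{3}$ of the ray from $u$ through $v$, and hence lies in the cone of angle $\frac{2\pi}{3}$ bisected by this ray. If $a_i\ne b_i$, the edges at $u$ are $\{u,v\}$ and at most one link, and the angle between them is at most $\frac{2\pi}{3}$.
\end{proof}

\begin{claim}\label{clm:weight}
$\omega(\T)\le2\omega(\Pi)$, and $\T$ is a 3-hop spanner of $\Pi$.
\end{claim}

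\begin{proof}
For $1\le i<m$, let $\Pi_i$ be the subpath of $\Pi$ on $V_i\cup V_{i+1}$. The link $\{b_i,a_{i+1}\}$ joins two vertices of $\Pi_i$, so its length is at most $\omega(\Pi_i)$. An edge of $Y$ belongs to one of these subpaths, and an edge of $X$ to at most two. Therefore
\[
\omega(\T)\ \le\ \omega(X)+\bigl(2\omega(X)+\omega(Y)\bigr)\ \le\ 2\omega(X)+2\omega(Y)\ =\ 2\omega(\Pi).
\]
Finally, the endpoints of any edge of $\Pi$ lie in one block or in two consecutive blocks. These blocks induce a connected subgraph of $\T$ with at most four vertices, so the endpoints are at most three edges apart in $\T$.
\end{proof}

\noindent\textbf{Running time.}
The blocks are found in $O(n)$ time. Form a directed graph with $2m$ layers, which are copies of $V_1,V_1,V_2,V_2,\ldots,V_m,V_m$, in this order. Join each point $p$ of a layer to each point $q$ of the next layer, by an arc of length $\frac12|pq|$ if the two layers are copies of the same block, and of length $|pq|$ otherwise. The routes are exactly the paths from the first layer to the last, and the score of a route is the length of its path. We scan the layers in order, storing at each node the length of a longest path to it from the first layer, and the last arc of that path. Tracing back from the best node of the last layer yields $R$. Each layer has at most two nodes, so this takes $O(n)$ time.

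\medskip
Together with Claims~\ref{clm:angle} and~\ref{clm:weight}, this proves the theorem.

\begin{theorem}[Ashur and Katz~\cite{AshurK23}]\label{thm:path}
Given a polygonal path $\Pi=(p_1,\ldots,p_n)$ on a set $P$ of $n$ points in the plane, a $\frac{2\pi}{3}$-ST $\T$ of $P$ with the following properties can be computed in $O(n)$ time: \textup{(i)} $\omega(\T)\le2\omega(\Pi)$, and \textup{(ii)} $\T$ is a 3-hop spanner of $\Pi$.
\end{theorem}

\begin{corollary}[\cite{AshurK23}]
For any set $P$ of $n$ points in the plane, a $\frac{2\pi}{3}$-ST of weight at most $4\omega(\MST(P))$ can be computed in $O(n\log n)$ time. This tree is a 4-approximation of the $\frac{2\pi}{3}$-MST.
\end{corollary}

\begin{proof}
A Euclidean minimum spanning tree of $n$ points in the plane can be computed in $O(n\log n)$ time~\cite{ShamosH75}. Let $\Pi$ list the points in the order in which a depth-first traversal of this tree first reaches them. The traversal uses each edge twice, so $\omega(\Pi)\le2\omega(\MST(P))$ by the triangle inequality. Now apply Theorem~\ref{thm:path}.
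\end{proof}

\noindent\textbf{Higher dimensions.}
The proof of Theorem~\ref{thm:path} never uses that the points are coplanar. The theorem therefore holds in $\mathbb{R}^d$ as well, with running time $O(dn)$, where a cone of angle $\frac{2\pi}{3}$ is the union of the rays that leave the apex within angle $\frac{\pi}{3}$ of a given axis.

\end{document}
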